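\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ptn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{Chebyshev potentials, Ricci curvature, and the real Monge--Amp\`ere equation}
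\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a toric manifold the Legendre transform turns the complex Monge--Amp\`ere operator into the real one. This makes the K\"ahler--Ricci flow, the K\"ahler--Einstein equation and the K-energy explicit on the moment polytope. Witt Nystr\"om's Chebyshev transform extends the Legendre transform to all polarized manifolds, but Jin and Rubinstein showed that it does not linearize geodesics. We prove that the other toric formulas do survive, as sharp inequalities. For every polarized manifold and every flag, the Chebyshev potentials of a K\"ahler--Ricci flow form a subsolution of the toric flow on the Okounkov body. A lower Ricci bound makes the Chebyshev potential a subsolution of the toric K\"ahler--Einstein equation, which yields a comparison theorem with complex space forms. We also answer a question of Rubinstein. The K-energy and the Ding functional are not determined by the Chebyshev potential, but they dominate their toric expressions (for the K-energy, when the Chebyshev potentials are bounded). The proof rests on an optimal bound for Chebyshev sections at each finite level.
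\end{abstract}

\section{A question of Rubinstein}

The model for this article is a polarized toric manifold. In toric coordinates centered at a fixed point, an invariant K\"ahler potential is a convex function of
$$
x=(\log|z_1|^2,\ldots,\log|z_n|^2).
$$
Its Legendre transform $u$ is the symplectic potential on the moment polytope $\Delta$. The two Hessians are inverse to each other, so the K\"ahler--Ricci flow becomes
\begin{equation}\label{toricflow}
\partial_tu=\log\det\nabla^2u.
\end{equation}
After a constant is added to $u$, the equation $\Ric\omega=\lambda\omega$ becomes
\begin{equation}\label{toricKE}
\log\det\nabla^2u=\lambda\big(\ip{\alpha}{\nabla u}-u\big)-\ip{\one}{\nabla u},
\end{equation}
where $\alpha\in\Delta$ and $\one=(1,\ldots,1)$. The K-energy becomes Donaldson's functional \cite{Don}
\begin{equation}\label{DonF}
\mathcal F(u)=-\int_\Delta\log\det\nabla^2u\,d\alpha+\int_{\partial\Delta}u\,d\sigma-\bar S\int_\Delta u\,d\alpha,
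\end{equation}
where $\bar S$ is the average scalar curvature and $\sigma$ is the lattice boundary measure.

Now let $X$ be any connected projective manifold of dimension $n$, let $L$ be ample, and let $\calH_L$ be the space of smooth positively curved metrics $e^{-\varphi}$ on $L$. Fix a flag of submanifolds $X=Y_0\supset\cdots\supset Y_n=\{p\}$, coordinates $z$ at $p$ with $Y_j=\{z_1=\cdots=z_j=0\}$, and a frame of $L$ near $p$. The polytope is replaced by the Okounkov body $\Delta=\Delta(L)$ \cite{LM}. The symplectic potential is replaced by Witt Nystr\"om's Chebyshev potential $c[\varphi]$, a convex function on $\Int\Delta$ whose integral computes the Aubin--Mabuchi energy \cite{Wit}.

How much more of the toric dictionary remains? The energy formula extends to singular metrics \cite{Xia}, and $c[\varphi]$ is affine along certain special geodesics \cite{RebWN}. It is not affine along all geodesics, even among Fubini--Study metrics, by Jin--Rubinstein \cite{JR} (Reboulet found an independent disproof). The article \cite{JR} closes by raising the case of K\"ahler--Einstein metrics, and Rubinstein later asked the following \cite[\S6]{Rub}.

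\begin{qst}\label{question}
Can the K-energy and the Ding functional be expressed in terms of the Chebyshev transform?
\end{qst}

Behind both problems lies the question of whether $\det\nabla^2c[\varphi]$ is related to the volume form
$$
\MA(\varphi):=\omega_\varphi^n/n!,\qquad \omega_\varphi=dd^c\varphi,\qquad dd^c=\tfrac{\sqrt{-1}}{2\pi}\partial\bar\partial .
$$
We know of no earlier result relating them in general. Our main theorem says that one half of \eqref{toricflow} always holds.

We regard $\log\MA(\varphi)$ as a metric on $K_X$, with curvature $-\Ric\omega_\varphi$. Leading terms of sections of $K_X$ are computed in the meromorphic frame
$$
dz/z:=dz_1\wedge\cdots\wedge dz_n/(z_1\cdots z_n).
$$
This translates the usual Okounkov body of $L+tK_X$ by $t\one$, and we call the result $\Delta_t$. Hessians of convex functions are understood almost everywhere, in the sense of Alexandrov.

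\begin{thm}\label{main}
Let $\varphi_t\in\calH_{L+tK_X}$, $0\le t<T$, solve the K\"ahler--Ricci flow $\partial_t\varphi_t=\log\MA(\varphi_t)$. For every flag, $c_t=c[\varphi_t]$ satisfies
\begin{equation}\label{mainineq}
\partial_tc_t\le\log\det\nabla^2c_t
\end{equation}
for almost every $(t,\alpha)$ with $\alpha\in\Delta_t$. At each rational time, including $t=0$, \eqref{mainineq} holds for almost every $\alpha$, with $\partial_t$ the right derivative.
\end{thm}

The initial metric is arbitrary. No symmetry, finite generation or toric degeneration is assumed, and $\Delta$ need not be a polytope. The left side of \eqref{mainineq} is locally bounded in the interior, so for every $\varphi\in\calH_L$ the determinant $\det\nabla^2c[\varphi]$ has a positive lower bound on compact subsets of $\Int\Delta$. By \cite{Moo}, $c[\varphi]$ is therefore strictly convex outside a set of zero $(n-1)$-dimensional measure.

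The next result applies in particular to K\"ahler--Einstein metrics of any sign. Write $|\alpha|=\sum\alpha_j$ and $\Sigma_R=\{\alpha\in\R_{>0}^n:|\alpha|<R\}$. The complex space form with $\Ric\omega=\lambda\omega$ has symplectic potential
$$
u_\lambda(\alpha)=\sum_{j=1}^n\alpha_j\log\alpha_j+\frac{1-\mu|\alpha|}{\mu}\log(1-\mu|\alpha|),\qquad\mu=\frac{\lambda}{n+1},
$$
where the last term means $-|\alpha|$ if $\lambda=0$. For $\lambda=n+1$ this is the Chebyshev potential of the standard Fubini--Study metric, as computed in \cite{JR}.

\begin{thm}\label{ricci}
Let $\varphi\in\calH_L$ satisfy $\Ric\omega_\varphi\ge\lambda\omega_\varphi$ with $\lambda\in\R$. Scale the frame and the coordinates so that $\varphi(p)=0$ and $\det(\varphi_{j\bar k}(p))=1$, and let $c=c[\varphi]$.
\begin{enumerate}[(i)]
\item Almost everywhere on $\Delta$,
\begin{equation}\label{KEineq}
\log\det\nabla^2c\ge\lambda\big(\ip{\alpha}{\nabla c}-c\big)-\ip{\one}{\nabla c}.
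\end{equation}
\item Suppose that $\lambda R\le n$, that $\Sigma_R\subset\Delta$, and that $c$ is bounded on $\Sigma_R$. (This holds for all small $R$.) Let $\bar v(r)$ be the average of $c-u_\lambda$ over $\Sigma_R\cap\{|\alpha|=r\}$. Then $\bar v(r)/(n-\lambda r)$ is nonnegative and nondecreasing on $(0,R)$.
\end{enumerate}
\end{thm}

The quantity $e^{-kc(\alpha)}$ measures the largest leading coefficient of a unit section of $kL$ with leading exponent $k\alpha$. Part (ii) thus says that, asymptotically and in geometric mean over each degree, these coefficients are no larger than in the space form. It may be compared with Liu's three-circle theorem \cite{Liu}, which controls individual functions but requires a bound on holomorphic sectional curvature. For an infinitesimal flag, the inclusion and the boundedness hold for all $R$ below the Seshadri constant (Remark \ref{graded}).

To address Question \ref{question}, define a signed measure $\sigma$ on $\partial\Delta$ by
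\begin{equation}\label{sigmadef}
\int_{\partial\Delta}h\,d\sigma=-\frac{d}{dt}\Big|_{0+}\int_{\Delta_t}h\,d\alpha,\qquad h\in C(\R^n).
\end{equation}
This measure always exists (Section \ref{SecK}), and in the toric case it is the one in \eqref{DonF}. We denote by $\varphi^\#$ the Legendre transform of $c[\varphi]$, and extend $c[\varphi]$ to $\partial\Delta$ by radial limits.

\begin{thm}\label{functionals}
\begin{enumerate}[(i)]
\item Suppose that $c[\varphi]$ is bounded for one, and hence every, $\varphi\in\calH_L$. Write $c=c[\varphi]$, and let $\dot c$ be its initial right derivative along the K\"ahler--Ricci flow. With a suitable choice of its additive constant, the K-energy satisfies
$$
\mathcal M(\varphi)=-\int_\Delta\dot c\,d\alpha+\int_{\partial\Delta}c\,d\sigma-\bar S\int_\Delta c\,d\alpha\ \ge\ \mathcal F(c[\varphi])
$$
for all $\varphi\in\calH_L$. Every polarized manifold has flags satisfying the hypothesis.
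\item Let $L=-K_X$, with the frame $(dz_1\wedge\cdots\wedge dz_n)^{-1}$. For every flag and every $\varphi\in\calH_L$,
$$
-\log\int_Xe^{-\varphi}\ge-\log\int_{\R^n}e^{\ip{\one}{x}-\varphi^\#(x)}dx .
$$
\end{enumerate}
\end{thm}

The other term of the Ding functional is the energy, which $c[\varphi]$ computes exactly. So (ii) says that the Ding functional dominates its toric expression. For both functionals, an inequality is the most one can have.

\begin{ptn}\label{counter}
On $\PP^1$ there is a smooth K\"ahler potential with the same Chebyshev potential as the Fubini--Study potential, but with strictly larger K-energy and Ding functional.
\end{ptn}

The three theorems come from the following estimate, which involves no asymptotics.

\begin{thm}\label{sections}
Let $L$ be a big line bundle, $\varphi$ a continuous metric on $L$, and $m\in\Z^n\cap\Int\Delta(L)$. There is $\eta\in H^0(X,K_X+L)$ with leading term $z^m\,dz/z$ such that
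$$
\int_X|\eta|^2e^{-\varphi}\le\int_{\R^n}e^{\ip mx-\varphi^\#(x)}dx.
$$
\end{thm}

For toric K\"ahler metrics and toric flags, equality holds in Theorems \ref{main}, \ref{functionals} and \ref{sections}. For the Fubini--Study metric with a linear flag, equality also holds in Theorem \ref{ricci}.

Theorem \ref{sections} is an application of the optimal Ohsawa--Takegoshi theorem of B\l ocki and Guan--Zhou \cite{Blo,GZ} on a weighted deformation space, of the kind used for Okounkov bodies by Kaveh \cite{Kav}. The idea of deriving sharp extension estimates from a degeneration is due to Berndtsson--Lempert \cite{BL}. The closest earlier work we know is by He--Testorf--Wang \cite{HTW}. They use $\C^*$-degenerations to obtain sharp lower bounds for Bergman kernels and a nonvanishing theorem in terms of Okounkov bodies. The case $m=\one$, and with it Theorem \ref{functionals}(ii), is close to their results.

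The new step is to use all lattice points at once. The resulting sections are orthogonal, and an upper bound on a sum of squares of sections passes to their leading terms. This compares the Bergman kernel of $X$ with that of the toric weight $\varphi^\#$, and the classical limit compares the volume forms. Bergman kernels are used to reach volume forms in a similar spirit in \cite{BB}.

\subsection*{Organization}

Section \ref{SecSections} collects the formal properties of the Chebyshev transform and proves Theorem \ref{sections}. Theorems \ref{main} and \ref{ricci} are proved in Section \ref{SecMA}, and Theorem \ref{functionals} in Section \ref{SecK}. Section \ref{SecCounter} contains the proof of Proposition \ref{counter}.

\section{Chebyshev sections of adjoint bundles}\label{SecSections}

\subsection{Background and conventions}\label{SecBack}

We normalize $|dz|^2:=\prod_j\frac{\sqrt{-1}}{2\pi}dz_j\wedge d\bar z_j$, and define $|\eta|^2$ accordingly for any form $\eta$ of top holomorphic degree. The unit disc $\D$ then has area $1$, and $z\mapsto x$ pushes $|dz/z|^2$ forward to $dx$.

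Formal rational combinations of $L$ and $K_X$ inherit frames near $p$. In these frames a nonzero section has an expansion
$$
s=a_sz^{\nu(s)}+\text{lexicographically higher terms},\qquad a_s\ne0.
$$
The leading term $a_sz^{\nu(s)}$ is multiplicative in $s$. On a finite-dimensional space of sections, $\nu$ takes finitely many values. The body $\Delta(L)$ is the closure of the set of points $\nu(s)/k$ with $s\in H^0(X,kL)$. For ample $L$ its volume is $L^n/n!$ \cite{LM}.

We use two results of Witt Nystr\"om \cite[Theorems 1.2--1.4]{Wit}. First, let $L$ be big and $\varphi$ continuous, and let $\alpha_k\in\frac1k\nu(H^0(X,kL)\setminus0)$ tend to $\alpha\in\Int\Delta(L)$. Then the limit
\begin{equation}\label{cdef}
c[\varphi](\alpha)=\lim_{k\to\infty}\frac1k\log\inf\Big\{\sup_X|s|^2e^{-k\varphi}:\ \nu(s)=k\alpha_k,\ a_s=1\Big\}
\end{equation}
exists and defines a finite convex function of $\alpha$. Second, let $E$ be the Aubin--Mabuchi energy, with differential $\MA$. Then for $\varphi,\psi\in\calH_L$,
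\begin{equation}\label{energy}
E(\varphi,\psi):=E(\varphi)-E(\psi)=\int_\Delta\big(c[\psi]-c[\varphi]\big)\,d\alpha .
\end{equation}

\begin{dfn}
For a nonzero section $s$ put $\ell_s(x)=\log|a_s|^2+\ip{\nu(s)}{x}$. For a continuous metric $\varphi$ on a big $\Q$-line bundle $L$, put
$$
\varphi^\#:=\sup\big\{\ell_s/k:\ s\in H^0(X,kL)\setminus0,\ |s|^2\le e^{k\varphi}\big\},
$$
where $k>0$ ranges over the integers for which $kL$ is a line bundle.
\end{dfn}

\begin{lem}\label{formal}
\begin{enumerate}[(i)]
\item The map $\varphi\mapsto\varphi^\#$ is increasing. It commutes with adding constants and with multiplying by positive rationals, and $(\varphi+\psi)^\#\ge\varphi^\#+\psi^\#$.
\item $\varphi^\#$ is the Legendre transform of $c[\varphi]$. In particular it is finite and Lipschitz.
\item If nonzero sections $s_1,\ldots,s_N$ of $L$ satisfy $\sum|s_j|^2\le e^\varphi$, then $\sum e^{\ell_{s_j}}\le e^{\varphi^\#}$.
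\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by taking powers and products of sections.

Let $c^*$ be the Legendre transform of $c[\varphi]$. By \eqref{cdef}, $\varphi^\#\ge c^*$. Conversely, let $|s|^2\le e^{k\varphi}$. If $\nu(s)/k$ is an interior point, the powers of $s$ show that $c[\varphi](\nu(s)/k)\le-\frac1k\log|a_s|^2$, whence $\ell_s/k\le c^*$. In general, apply this to $s^js'$, where $s'$ is a fixed competitor whose normalized exponent is interior, and let $j\to\infty$. This proves (ii).

For (iii), take positive rationals $q_j$ with sum $1$. By the arithmetic--geometric mean inequality, $\prod(|s_j|^2/q_j)^{q_j}\le e^\varphi$. A power of the left side is the squared modulus of a section, so $\sum q_j(\ell_{s_j}-\log q_j)\le\varphi^\#$. Now fix $x$ and let $q_j$ tend to $e^{\ell_{s_j}(x)}/\sum_ie^{\ell_{s_i}(x)}$.
\end{proof}

From here on $c[\varphi]$ denotes the Legendre transform of $\varphi^\#$ on all of $\R^n$. It is lower semicontinuous, its values on $\partial\Delta$ are radial limits, and
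\begin{equation}\label{cupper}
c[\varphi](\nu(s)/k)\le-\tfrac1k\log|a_s|^2\quad\text{whenever }|s|^2\le e^{k\varphi}.
\end{equation}
Also $|c[\varphi]-c[\psi]|\le\sup|\varphi-\psi|$ on $\Int\Delta$.

Let $\varphi_t$ be a smooth family of metrics on ample classes $L+tK_X$, for $t$ in an open interval. Locally in $t$ there is a constant $C$ such that $\varphi_t-Ct^2$ is concave in $t$, and $C=0$ works if the family is affine. By Lemma \ref{formal}(i), $\varphi_t^\#(x)-Ct^2$ is concave in $t\in\Q$, so it extends continuously to real $t$. Taking Legendre transforms defines $c[\varphi_t]$ and $\Delta_t$ for real $t$ (cf.\ \cite[\S13]{Wit}), and
\begin{equation}\label{joint}
(t,\alpha)\mapsto c[\varphi_t](\alpha)+Ct^2\quad\text{is convex.}
\end{equation}
The interior of its domain is $\{(t,\alpha):\alpha\in\Int\Delta_t\}$.

\subsection{An optimal bound}

We need the following case of \cite[Theorem 2.2]{GZ}. It is obtained by choosing the polar function $\log|\tau|^2$ and the gain function $e^{-at}$.

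\begin{thm}[Guan--Zhou]\label{OT}
Let $M$ be a Stein manifold, and let $\tau:M\to\D$ be holomorphic with $d\tau\ne0$ on $M_0=\{\tau=0\}$. Let $\Phi$ be plurisubharmonic on $M$, and let $a\ge0$. For each holomorphic top form $F_0$ on $M_0$ with $\int_{M_0}|F_0|^2e^{-\Phi}<\infty$, there is a holomorphic top form $F$ on $M$ with $F=F_0\wedge d\tau$ along $M_0$ and
$$
\int_M|\tau|^{2a}|F|^2e^{-\Phi}\le\frac1{a+1}\int_{M_0}|F_0|^2e^{-\Phi}.
$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{sections}]
Let $Z=\int e^{\ip mx-\varphi^\#}dx$ and fix $\epsilon>0$. Each $m_j$ is at least $1$, because $\Delta\subset\R^n_{\ge0}$.

\emph{Step 1: reduction to finitely many sections.} Countably many of the affine functions $\ell_s/k$ already have supremum $\varphi^\#$. The point $m$ is interior to the convex hull of finitely many of their slopes. By dominated convergence there are therefore $s_1,\ldots,s_q\in H^0(X,kL)$, with a common $k$, such that
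\begin{equation}\label{finite}
|s_j|^2\le e^{k\varphi},\qquad\int_{\R^n}e^{\ip mx-\max_j\ell_{s_j}(x)/k}dx\le Z+\epsilon<\infty.
\end{equation}

\emph{Step 2: a weight.} Let $N$ exceed all entries of the $\nu(s_j)$ and of the $\nu(\eta)$ for $\eta\in H^0(X,K_X+L)\setminus0$. Put $w=(N^{n-1},\ldots,N,1)$. If $\beta\in\N^n$ has entries less than $N$, then
\begin{equation}\label{weight}
\gamma\in\N^n,\ \gamma>\beta\quad\Longrightarrow\quad\ip w\gamma>\ip w\beta.
\end{equation}
Give $z_j$ the weight $w_j$, and call the part of lowest weight in a power series its initial form. By \eqref{weight}, the initial form of each of the above sections is its leading term.

Initial forms do not change if $z$ is modified by terms of order greater than $\max w_j$, or if the frame of $L$ is multiplied by a function equal to $1$ at $p$. For computing initial forms we may therefore assume that $z$ and the frame are algebraic on an affine Zariski neighborhood $U$ of $p$. After shrinking $U$, the map $z:U\to\C^n$ is \'etale and $z^{-1}(0)=\{p\}$.

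\emph{Step 3: the deformation space.} Let
$$
M=\{(y,\zeta,\tau)\in U\times\C^n\times\D:\ z_j(y)=\tau^{w_j}\zeta_j\text{ for all }j\}.
$$
This is a Stein manifold on which $(\zeta,\tau)$ are local coordinates everywhere. We have $M_0=\C^n$ and $M\setminus M_0=U\times\D^*$. For $h\in\mathcal O(U)$, the function $\tau^{-d}h(y)$ extends across $M_0$ exactly when $h$ has no terms of weight less than $d$. Its restriction to $M_0$ is then the part of $h$ of weight $d$, evaluated at $\zeta$. Hence
$$
\Phi:=\frac1k\max_j\log\big|\tau^{-\ip w{\nu(s_j)}}s_j(y)\big|^2
$$
is plurisubharmonic on $M$. Its restriction to $M_0$ is $\max_j\ell_{s_j}/k$, evaluated at $x_i=\log|\zeta_i|^2$. With $C=\max_j\ip w{\nu(s_j)}/k$, we also have
\begin{equation}\label{Phibound}
\Phi\le\varphi(y)-C\log|\tau|^2.
\end{equation}

\emph{Step 4: extension.} Apply Theorem \ref{OT} to $F_0=\zeta^{m-\one}d\zeta$. By \eqref{finite}, there is $f\in\mathcal O(M)$ with $f|_{M_0}=\zeta^{m-\one}$ and
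\begin{equation}\label{fbound}
\int_M|\tau|^{2a}|f|^2e^{-\Phi}|d\zeta\wedge d\tau|^2\le\frac{Z+\epsilon}{a+1}.
\end{equation}
The circle acts on $M$ by $(y,\zeta_j,\tau)\mapsto(y,e^{-\sqrt{-1}w_j\theta}\zeta_j,e^{\sqrt{-1}\theta}\tau)$, and this action preserves the norm in \eqref{fbound}. Replace $f$ by its Fourier component of weight $-\ip w{m-\one}$. This keeps $f|_{M_0}$ and does not increase the norm.

Now $f=\tau^{-\ip w{m-\one}}h(y)$, where $h\in\mathcal O(U)$ has initial form $z^{m-\one}$. Let $\eta=h\,dz$, viewed as an $L$-valued form on $U$. Then
$$
f\,d\zeta\wedge d\tau=\tau^{-\ip wm}\eta\wedge d\tau.
$$
Since $|\tau|^{-2\ip wm}\ge1$, \eqref{Phibound} and \eqref{fbound} give
$$
\frac1{a+C+1}\int_U|\eta|^2e^{-\varphi}\le\frac{Z+\epsilon}{a+1}.
$$
Being square integrable, $\eta$ extends holomorphically to $X$. By Step 2, its leading term in the original coordinates is $z^m\,dz/z$.

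Let $a\to\infty$ and then $\epsilon\to0$. The infimum of the squared norm over the sections with this leading term is at most $Z$. They form a finite-dimensional affine space, so the infimum is attained.
\end{proof}

\section{Monge--Amp\`ere inequalities}\label{SecMA}

\subsection{The classical limit}

Let $L$ be an ample $\Q$-line bundle and $\varphi\in\calH_L$. For small $|t|$ set
\begin{equation}\label{line}
\kappa=\log\MA(\varphi),\qquad\phi_t=(\varphi+t\kappa)^\#,\qquad c_t=c[\varphi+t\kappa].
\end{equation}
Write $\phi=\phi_0$ and $c=c_0$, and let $\dot\phi$ and $\dot c$ be the right derivatives at $t=0$. Since $\phi_t$ is concave in $t$, the function $\dot\phi$ is locally bounded and
\begin{equation}\label{concave}
\phi_t\le\phi+t\dot\phi .
\end{equation}

Suppose that $c$ is differentiable at $\alpha\in\Int\Delta$. The subdifferential at $(0,\alpha)$ of the convex function \eqref{joint} then has the form $I\times\{\nabla c(\alpha)\}$, where $I$ is a compact interval with maximum $\dot c(\alpha)$. Thus
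\begin{equation}\label{subgrad}
c_t(\beta)\ge c(\alpha)+\ip{\nabla c(\alpha)}{\beta-\alpha}+t\dot c(\alpha)\qquad\text{for all }(t,\beta).
\end{equation}

For $\alpha\in\Int\Delta$ define a probability measure on $\R^n$ by
$$
\gamma_{k,\alpha}=\frac{e^{k(\ip\alpha x-\phi(x))}dx}{Z_k(\alpha)},\qquad Z_k(\alpha)=\int_{\R^n}e^{k(\ip\alpha x-\phi(x))}dx.
$$

\begin{lem}\label{laplace}
If $c$ is differentiable at $\alpha\in\Int\Delta$ and $\alpha_k\to\alpha$, then $\gamma_{k,\alpha_k}$ converges weakly to the Dirac mass at $x_0=\nabla c(\alpha)$.
\end{lem}

\begin{proof}
Put $G_k(x)=\ip{\alpha_k}{x-x_0}-\phi(x)+\phi(x_0)$. The concave function $\ip\alpha x-\phi(x)$ has $x_0$ as its only maximum point. So for each $r>0$ there is $\delta>0$ such that $G_k\le-\delta|x-x_0|$ on $\{|x-x_0|\ge r\}$ for large $k$. The integral of $e^{kG_k}$ over that set decays exponentially. The integral over $\R^n$ is at least a constant times $k^{-n}$, because $\phi$ is Lipschitz.
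\end{proof}

\begin{ptn}\label{key}
For almost every $\alpha\in\Delta$,
$$
\dot c(\alpha)\le-\dot\phi(\nabla c(\alpha))\le\log\det\nabla^2c(\alpha).
$$
\end{ptn}

\begin{proof}
Taking Legendre transforms in \eqref{subgrad} gives $\phi_t(x)\le\phi(x)-t\dot c(\alpha)$ at $x=\nabla c(\alpha)$. This is the first inequality.

Let $k$ be large and divisible, and give $H^0(X,K_X+kL)$ the norm $\|\eta\|^2=\int_X|\eta|^2e^{-k\varphi}$. For $m\in\Z^n\cap\Int k\Delta$, let $\eta_m$ be the section of least norm with leading term $z^m\,dz/z$. By Theorem \ref{sections} it exists, and
\begin{equation}\label{normbound}
\|\eta_m\|^2\le Z_k(m/k).
\end{equation}
These Chebyshev sections are mutually orthogonal, as in \cite[\S2.2]{JR}. Indeed, if $m<m'$, adding a multiple of $\eta_{m'}$ to $\eta_m$ does not change its leading term, and so cannot decrease its norm.

By the Tian--Catlin--Zelditch expansion \cite[Theorem 4.1.1]{MM}, the sum of $|\eta|^2e^{-k\varphi}$ over an orthonormal basis equals $(1+O(1/k))k^n\MA(\varphi)$, uniformly on $X$. Hence
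$$
\sum_m\frac{|\eta_m|^2}{\|\eta_m\|^2}\le k^ne^{C/k}e^{k\varphi+\kappa}.
$$
Apply Lemma \ref{formal}(iii) on $K_X+kL$. By \eqref{concave}, $(k\varphi+\kappa)^\#=k\phi_{1/k}\le k\phi+\dot\phi$. Together with \eqref{normbound} this gives
$$
\sum_m\frac{e^{\ip mx}}{Z_k(m/k)}\le k^ne^{C/k}e^{k\phi(x)+\dot\phi(x)},
$$
that is,
\begin{equation}\label{bergman}
k^{-n}\sum_m\gamma_{k,m/k}\le e^{C/k}e^{\dot\phi}dx.
\end{equation}

Integrate a nonnegative $h\in C_c(\R^n)$ against \eqref{bergman}. The left side is the integral of the step function $\alpha\mapsto\int h\,d\gamma_{k,\lfloor k\alpha\rfloor/k}$, set equal to zero where $\lfloor k\alpha\rfloor/k\notin\Int\Delta$. Lemma \ref{laplace} and Fatou's lemma yield
$$
\int_\Delta h(\nabla c(\alpha))\,d\alpha\le\int_{\R^n}h\,e^{\dot\phi}dx.
$$
Thus $\nabla c$ pushes Lebesgue measure on $\Delta$ forward to a measure $g\,dx$ with $g\le e^{\dot\phi}$. When the gradient of a convex function transports one absolutely continuous measure to another, the Jacobian equation holds almost everywhere \cite[Theorem 4.4]{McC}. Here it reads $g(\nabla c)\det\nabla^2c=1$, which gives the second inequality.
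\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $c_t=c[\varphi_t]$. Along the flow,
$$
\varphi_{t+\epsilon}=\varphi_t+\epsilon\log\MA(\varphi_t)+O(\epsilon^2)
$$
uniformly on $X$. The statement at a rational time $t$ is therefore Proposition \ref{key} for $L+tK_X$, up to a translation of the Okounkov body.

For $t>0$, \eqref{joint} shows that the left derivative $\partial_t^-c_t$ is lower semicontinuous in $(t,\alpha)$, is at most the right derivative, and agrees with it almost everywhere. The real Monge--Amp\`ere measure of $c_t$ has absolutely continuous part $\det\nabla^2c_t\,d\alpha$. So for rational $t$ it dominates $\exp(\partial_t^-c_t)\,d\alpha$. Monge--Amp\`ere measures are weakly continuous under locally uniform convergence, and Fatou's lemma extends this bound to every $t\in(0,T)$. Taking absolutely continuous parts gives \eqref{mainineq}.
\end{proof}

\subsection{Lower Ricci bounds}

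\begin{proof}[Proof of Theorem \ref{ricci}(i)]
We use the notation \eqref{line}. Let $\lambda'<\lambda$ be rational. Then $\psi=-\kappa-\lambda'\varphi$ is a positively curved metric on $-K_X-\lambda'L$, and its weight in the holomorphic frame vanishes at $p$. The Bergman kernel expansion provides peak sections $s_k$ with $|s_k|^2\le e^{k\psi}$ and $\frac1k\log|s_k(p)|^2\to0$. With our meromorphic frame for $K_X$ we have $\nu(s_k)=-k\one$, so $\psi^\#(x)\ge-\ip\one x$.

For small rational $t>0$ we have $(\varphi+t\kappa)+t\psi=(1-t\lambda')\varphi$. Lemma \ref{formal}(i) gives $\phi_t+t\psi^\#\le(1-t\lambda')\phi$. Letting $t\to0$ and then $\lambda'\to\lambda$, we obtain
$$
\dot\phi(x)\le\ip\one x-\lambda\phi(x).
$$
Since $\phi(\nabla c)=\ip\alpha{\nabla c}-c$, Proposition \ref{key} gives \eqref{KEineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}(ii)]
If $kL$ and all the sheaves $kL\otimes\mathcal I_{Y_j}$ are globally generated, then $kL$ has sections with leading exponents $0,e_1,\ldots,e_n$. By \eqref{cupper} and convexity, $c$ is bounded on $\Sigma_{1/k}$. So the hypotheses hold for small $R$.

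Direct computation shows that $u_\lambda$ solves \eqref{toricKE}, and that its Hessian has inverse $A_{ij}=\alpha_i\delta_{ij}-\mu\alpha_i\alpha_j$. Put $v=c-u_\lambda$. By concavity of $\log\det$,
$$
\log\det\nabla^2c-\log\det\nabla^2u_\lambda\le\tr(A\nabla^2v).
$$
Subtracting \eqref{toricKE} from \eqref{KEineq} therefore gives
\begin{equation}\label{linear}
\mathcal Lv+\lambda v\ge0,\qquad\mathcal Lv:=\tr(A\nabla^2v)+\ip{\one-\lambda\alpha}{\nabla v}=\operatorname{div}(A\nabla v).
\end{equation}
This holds in the sense of distributions on $\Sigma_R$, since the singular part of the Hessian of $c$ is nonnegative.

Let $0\le\chi\in C_c^\infty(0,R)$. Let $\vartheta\ge0$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Test \eqref{linear} against $\chi(|\alpha|)\prod_j\vartheta(\epsilon\log\alpha_j)$. The terms in which derivatives fall on $\vartheta$ are bounded by
$$
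C\epsilon+C\epsilon^2\sum_j|\vartheta''(\epsilon\log\alpha_j)|/\alpha_j,
$$
whose $L^1$ norm is $O(\epsilon)$. As $v$ is bounded, we may let $\epsilon\to0$. With $P(r)=r^n(1-\mu r)$ we have $\mathcal L(\chi(|\alpha|))=r^{1-n}(P\chi')'$ at $r=|\alpha|$. It follows that
$$
(P\bar v')'+\lambda r^{n-1}\bar v\ge0\qquad\text{on }(0,R).
$$

The positive function $h=n-\lambda r$ satisfies this relation with equality. Hence $Ph^2(\bar v/h)'$ is nondecreasing. If it were negative somewhere, then $\bar v/h$ would tend to $+\infty$ as $r\to0$, because $\int_0dr/P=\infty$. Since $\bar v$ is bounded, $\bar v/h$ must be nondecreasing.

Finally, Cauchy's estimate on the polydisc $D_\rho$ of radius $\rho$ about $p$ gives $c(\alpha)\ge|\alpha|\log\rho^2-\sup_{D_\rho}\varphi$. So $\liminf_{\alpha\to0}v\ge-\varphi(p)=0$, and $\bar v\ge0$.
\end{proof}

\begin{rmk}\label{graded}
The proofs of Theorems \ref{main}, \ref{ricci} and \ref{sections} also apply to the graded lexicographic order. Up to a unimodular change of exponents, this order comes from a flag on the blow-up of $X$ at $p$, so the results of \S\ref{SecBack} remain valid. In \eqref{weight} one takes $w_j=N^n+N^{n-j}$. If $R$ is less than the Seshadri constant of $L$ at $p$, then $kL$ separates $\lceil kR\rceil$-jets at $p$ for large $k$. By \eqref{cupper}, $\Sigma_R\subset\Delta$ and $c$ is bounded on $\Sigma_R$.
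\end{rmk}

\section{The K-energy and the Ding functional}\label{SecK}

We first show that the hypothesis of Theorem \ref{functionals}(i) can always be met. It is unaffected by passing to a multiple of $L$, so by Bertini's theorem the following lemma suffices.

\begin{lem}\label{bounded}
Let $L$ be very ample, and suppose that for $j<n$ the submanifold $Y_j$ is cut out transversally by $s_1,\ldots,s_j\in H^0(X,L)$. Then $c[\varphi]$ is bounded.
\end{lem}

\begin{proof}
We have $\nu(s_j)=e_j$, and some section of $L$ does not vanish at $p$. By \eqref{cupper}, $c[\varphi]$ is finite at $0,e_1,\ldots,e_{n-1}$.

Let $Y=Y_{n-1}$ have genus $g$, and let $d=L^n$. For a flat unitary line bundle $F$ on $Y$, the bundle $F+2g\,p$ is base point free and has no higher cohomology. By compactness of $\mathrm{Pic}^0(Y)$, it has a nonzero section whose norm at $p$ is at least a fixed fraction of its supremum norm.

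Take $F=k(L|_Y-d\,p)$, and multiply this section by the canonical section of $(kd-2g)p$. After scaling, we get a section of $kL|_Y$ with leading term $z_n^{kd-2g}$ and supremum norm at most $e^{Ck}$. For large $k$ it extends to $X$ with a bound of the same form, by the Ohsawa--Takegoshi theorem. By \eqref{cupper} and lower semicontinuity, $c[\varphi](de_n)<\infty$.

The simplex spanned by these $n+1$ points has volume $d/n!$, so it is all of $\Delta$. The lemma follows by convexity.
\end{proof}

Next we describe $\sigma$. Translate so that $0\in\Int\Delta$, and write $\alpha=r\beta$ with $\beta\in\partial\Delta$. Then $d\alpha=r^{n-1}dr\,d\varsigma(\beta)$ for a finite measure $\varsigma$ on $\partial\Delta$. For small $|t|$,
$$
\Delta_t=\{r\beta:0\le r\le\rho_t(\beta)\},\qquad\rho_0=1.
$$
By \eqref{joint}, $\rho_t$ is concave in $t$. It is also uniformly bounded, hence uniformly Lipschitz near $t=0$. Thus \eqref{sigmadef} holds with $\sigma=-\dot\rho\,\varsigma$, where $\dot\rho$ is the right derivative at $0$.

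\begin{proof}[Proof of Theorem \ref{functionals}(i)]
Fix $\varphi^0\in\calH_L$. We use the notation \eqref{line}, with a superscript $0$ for the objects attached to $\varphi^0$. The Chen--Tian formula \cite{Che} can be written as
\begin{equation}\label{CT}
\mathcal M(\varphi)-\mathcal M(\varphi^0)=\frac d{dt}\Big|_0E(\varphi+t\kappa,\varphi^0+t\kappa^0)+\bar S\,E(\varphi,\varphi^0).
\end{equation}
Indeed, the derivative of $E(\varphi+t\kappa,\varphi+t\kappa^0)$ is the entropy $\int(\kappa-\kappa^0)\MA(\varphi)$. The derivative of $E(\varphi+t\kappa^0,\varphi^0+t\kappa^0)$ is the Ricci energy term, because $dd^c\kappa^0=-\Ric\omega_{\varphi^0}$. In view of \eqref{energy} and \eqref{CT}, the formula for $\mathcal M$ amounts to
\begin{equation}\label{reynolds}
\frac d{dt}\Big|_{0+}\int_{\Delta_t}(c_t-c_t^0)\,d\alpha=\int_\Delta(\dot c-\dot c^0)\,d\alpha-\int_{\partial\Delta}(c-c^0)\,d\sigma .
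\end{equation}

Since $c$ is bounded and convex, $\nabla c\in L^1(\Delta)$. Using \eqref{subgrad} with $\beta=0$ and small $t$ of either sign, we get $|\dot c|\le C(1+|\nabla c|)$. So $\dot c\in L^1(\Delta)$.

For $t\ne0$ the function $c_t$ may be unbounded, so we work on slightly smaller domains. Fix a small $\delta>0$, and put
$$
b=\frac{(1-\delta^2)\rho_\delta-1}{\delta},\qquad D_t=\{(1+tb(\alpha))\alpha:\alpha\in\Delta\},\qquad0\le t\le\delta,
$$
where $b$ is extended to be constant on rays. By concavity of $\rho_t$ we have $D_t\subset\Delta_t$. Moreover $D_\delta=(1-\delta^2)\Delta_\delta$ is a compact subset of $\Int\Delta_\delta$.

The function $t\mapsto c_t((1+tb)\alpha)$ is convex on $[0,\delta]$ and is bounded at both endpoints, uniformly in $\alpha$. Its difference quotients at $0$ are therefore bounded above. For almost every $\alpha$ they decrease to the integrable function $\dot c+b\ip\alpha{\nabla c}$. The map $\alpha\mapsto(1+tb)\alpha$ multiplies Lebesgue measure by $(1+tb)^n$, so
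$$
\frac d{dt}\Big|_{0+}\int_{D_t}c_t\,d\alpha=\int_\Delta\big(\dot c+b\ip\alpha{\nabla c}+nbc\big)d\alpha=\int_\Delta\dot c\,d\alpha+\int_{\partial\Delta}bc\,d\varsigma .
$$
The last equality comes from integrating $\partial_r(r^nc(r\beta))$ along each ray. The same formula holds for $c_t^0$.

On the remaining set $\Delta_t\setminus D_t$, the difference $c_t-c^0_t$ is bounded almost everywhere, independently of $t$ and $\delta$. This set has volume $t\int(\dot\rho-b)\,d\varsigma+o(t)$. As $\delta\to0$, $b$ tends to $\dot\rho$ boundedly, and \eqref{reynolds} follows.

The inequality $\mathcal M(\varphi)\ge\mathcal F(c)$ is now obtained by integrating Proposition \ref{key}. Lemma \ref{bounded} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functionals}(ii)]
If $\one\notin\Int\Delta$, there is $\xi\ne0$ with $\ip{\alpha-\one}\xi\le0$ on $\Delta$. The integrand on the right is then nondecreasing in the direction $\xi$, so its integral is infinite and there is nothing to prove.

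If $\one\in\Int\Delta$, apply Theorem \ref{sections} with $m=\one$. The section $\eta$ is a holomorphic function on $X$ with $\eta(p)=1$. Hence $\eta=1$, and $\int_X|\eta|^2e^{-\varphi}=\int_Xe^{-\varphi}$.
\end{proof}

\section{A counterexample to exact formulas}\label{SecCounter}

The example is built by prescribing a Hele-Shaw flow, a construction due to Ross--Witt Nystr\"om \cite{RWN}.

\begin{proof}[Proof of Proposition \ref{counter}]
Take $L=\mathcal O(1)$ and $p=0\in\C\subset\PP^1$. Let $a\in C_c^\infty(0,1)$ be real, small in $C^1$, and with a simple zero. For $0<t<1$ put
$$
f_t(\zeta)=r_t\zeta+a(t)\zeta^2,\qquad r_t^2=\frac t{1-t},\qquad\Omega_t=f_t(\D).
$$
Each $f_t$ is univalent and the domains $\Omega_t$ increase. The map $(t,\theta)\mapsto f_t(e^{\sqrt{-1}\theta})$ is a diffeomorphism from $(0,1)\times S^1$ onto $\C^*$. Let $\omega$ be the image of $dt\,d\theta/2\pi$ under this map.

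The form $\omega$ equals the Fubini--Study form near $0$ and $\infty$, so it is a K\"ahler form of area $1$. It is not rotation invariant along the circle corresponding to the simple zero of $a$. Hence it is not real analytic, and so it does not have constant curvature. Write $\omega=dd^c\varphi$ with $\varphi(0)=0$.

Let $g_t=\log|f_t^{-1}|^2$ on $\Omega_t$ and $g_t=0$ elsewhere. Then $dd^cg_t$ is $\delta_0$ minus the image of $d\theta/2\pi$ under $f_t$. For rational $\alpha\in(0,1)$, put $\psi=\varphi+\int_0^\alpha g_t\,dt$. We have $\psi\le\varphi$, with equality outside $\Omega_\alpha$, and
$$
dd^c\psi=\alpha\delta_0+1_{\PP^1\setminus\Omega_\alpha}\,\omega,\qquad\big(\psi-\alpha\log|z|^2\big)(0)=-\int_0^\alpha\log r_t^2\,dt.
$$

If $s\in H^0(\PP^1,kL)$ has leading term $z^{k\alpha}$, then $\frac1k\log|s|^2-\psi$ is subharmonic on $\Omega_\alpha$. The maximum principle gives $c[\varphi](\alpha)\ge\int_0^\alpha\log r_t^2\,dt$.

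Conversely, choose sections $s_k$ that vanish to order $k\alpha$ at $0$, and whose other zeros lie outside $\Omega_\alpha$ and equidistribute there with respect to $\omega$. After scaling, $\frac1k\log|s_k|^2-\psi\to0$ in $L^1$. These functions are harmonic on $\Omega_\alpha$, so they also tend to $0$ at the origin. By Hartogs' lemma, $\limsup_k\sup_{\PP^1}(\frac1k\log|s_k|^2-\varphi)\le0$. This gives the reverse inequality, and therefore
$$
c[\varphi](\alpha)=\int_0^\alpha\log\frac t{1-t}\,dt=\alpha\log\alpha+(1-\alpha)\log(1-\alpha).
$$
This is the Chebyshev potential of $\log(1+|z|^2)$.

On $\PP^1$, the K-energy and the Ding functional (evaluated on $-K_X=2L$) are minimized exactly by the metrics of constant curvature \cite{BM,Ono}. Both are therefore strictly larger at $\varphi$ than at the Fubini--Study potential.
\end{proof}

\subsection{Discussion}

Berman showed that in a smooth polarized family the fiberwise K\"ahler--Ricci flow preserves positivity of the curvature on the total space \cite{Ber}. If $\varphi^\#$ were the restriction to a toric central fiber of the largest positively curved extension of $\varphi$, this would suggest Theorem \ref{main}. In general no such family exists. The proof above avoids it by using a different noncompact deformation for each finite set of sections. This works because the constant in Theorem \ref{OT} does not depend on the deformation.

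We have not determined the equality case. It is natural to ask whether a smooth K\"ahler metric for which \eqref{mainineq} is an equality must be toric. It would also be interesting to know whether the lower bound on $\det\nabla^2c[\varphi]$ can be improved to a locally uniform positive lower bound on the Hessian itself.

\end{document}
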